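\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\Spinc}{\ensuremath{\mathrm{Spin}^c}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Seiberg--Witten vanishing for $S^1$--manifolds]{A short proof of
Seiberg--Witten vanishing for $S^1$--manifolds with fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baldridge's theorem that a circle action with a
fixed point forces the Seiberg--Witten invariants of a 4--manifold with
$b_+>1$ to vanish. The proof combines equivariant blowups with Stokes'
theorem and uses no classification of circle actions. With one more
elementary lemma, it also recovers his theorem that such a manifold
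contains an essential sphere of nonnegative square as soon as $b_+>0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives new proofs of two theorems about circle actions on
4--manifolds. The first belongs to the computation of Seiberg--Witten
invariants in the presence of symmetry. S.~Donaldson \cite{Do} treated the
product of a 3--manifold with a circle. S.~Baldridge extended the
computation to free actions \cite{Ba1} and to actions without fixed points
\cite{Ba2}, and then settled the remaining case \cite{Ba3}. Throughout,
manifolds are connected and circle actions are smooth and nontrivial.

\begin{theorem}[Baldridge]\label{thm:vanish}
Let $X$ be a smooth, closed, oriented 4--manifold with $b_+>1$. If some
circle action on $X$ has a fixed point, then $SW_X(\xi)=0$ for every
\Spinc\ structure $\xi$.
\end{theorem}

Baldridge's proof, the only one we know in the literature, looks for a
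sphere of nonnegative square which is \emph{essential}, meaning here that
its class in $H_2(X;\BR)$ is nonzero. It encodes the action by
R.~Fintushel's weighted orbit space and splits $X$ by connected sums and a
fiber sum. The pieces are simplified with Fintushel's classification of
simply connected $S^1$--manifolds \cite{Fi1,Fi2} and P.~Pao's replacement
trick \cite{Pao}, and the cases that remain are handled by counting Betti
numbers.

We also look for a sphere, but allow it to lie in a blowup of $X$. Each
isolated fixed point has a sign, that of the product of its two weights.
Blowing up a positive point performs a step of the Euclidean algorithm on
its weights, so after finitely many blowups only negative points and fixed
surfaces are left. An arc with both ends on fixed surfaces sweeps out a
sphere of square zero. If all these spheres were inessential, Stokes'
theorem would express the square of any class in $H^2$ as a sum of
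nonpositive terms, one for each negative point. This contradicts $b_+>0$.
The argument makes no cuts in $X$ and never examines the arrangement of the
exceptional orbits or the fundamental group.

\medskip

The second theorem is the topological statement from which Baldridge
deduced the first. We do not need it for Theorem~\ref{thm:vanish}, but one
further lemma lets us dispense with the blowups and prove it as well.

\begin{theorem}[Baldridge]\label{thm:sphere}
Let $X$ be a smooth, closed, oriented 4--manifold with $b_+>0$. If some
circle action on $X$ has a fixed point, then there is an essential embedded
sphere $S\subset X$ with $S\cdot S\geq0$.
\end{theorem}

A closed symplectic 4--manifold has $b_+>0$, and T.-J.~Li \cite{Li} showed
that it is rational or ruled if it contains an essential smoothly embedded
sphere of nonnegative square. Hence, as in \cite{Ba3}:

\begin{corollary}[Baldridge]
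If a closed symplectic 4--manifold has a circle action with a fixed point,
not necessarily preserving the symplectic form, then it is rational or
ruled.
\end{corollary}

\noindent\emph{Attributions.} The use of spheres lying over arcs in the
orbit space is taken from \cite{Ba3}. Lemma~\ref{lem:stokes} is a special
case of the localization formula \cite{AB,BV,DH}, and we include the usual
proof by Stokes' theorem. The function $f$ in it plays the part of a moment
map; compare \cite{Mc}. Equivariant blowups of smooth circle actions appear
in \cite{PW,Ja}, and their repeated use to produce fixed curves is
classical for algebraic surfaces \cite{OW}. In Lemma~\ref{lem:reduce},
which serves only for Theorem~\ref{thm:sphere}, the choice of a largest
weight follows \cite{Pao,Ja}, and the last case is a form of Pao's trick,
proved here directly. The contribution of this paper is to blow up only the
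positive points, so that the localization formula acquires a sign and
produces the sphere. Once a fixed surface is present, one could also reach
Theorem~\ref{thm:vanish} through M.~Wiemeler's metrics of positive scalar
curvature \cite{Wi}. His construction rests on equivariant handle
decompositions and surgery, and we do not use it.

\section{Proofs}

Theorem~\ref{thm:vanish} is a consequence of the following statement.

\begin{theorem}\label{thm:blowup}
Let $X$ be a smooth, closed, oriented 4--manifold with $b_+>0$, and suppose
that some circle action on $X$ has a fixed point. Then for some $k\geq0$
the blowup $X\# k\CPbar$ contains an essential embedded sphere of square
zero.
\end{theorem}

Indeed, let $M$ be a smooth, closed, oriented 4--manifold with $b_+>1$. By
the blowup formula, if $SW_M$ is not identically zero, then neither is
$SW_{M\#\CPbar}$. On the other hand, $SW_M$ is identically zero if $M$
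contains an essential embedded sphere of square zero. Both facts are due to
Fintushel and Stern \cite{FS}, and together with Theorem~\ref{thm:blowup}
they give Theorem~\ref{thm:vanish}. The proof in \cite{Ba3} relies on the
same gauge theory.

\medskip

We fix notation. Dividing by the kernel, we assume that the action is
effective. Let $T$ be the vector field whose flow at time $s$ is the action
of $e^{2\pi is}$, and let $F$ be the fixed set. About each $x\in F$ there
are oriented coordinates $(z,w)\in\BC^2$ in which
\[
t\cdot(z,w)=(t^az,\,t^bw),\qquad \gcd(a,b)=1 .
\]
The \emph{weights} $(a,b)$ may be interchanged, or both negated, by a
change of oriented coordinates. The product
\[
e(x)=ab
\]
is well defined. Thus $F$ consists of a finite set $P$, on which $e\neq0$,
and a closed surface $\Sigma$, on which $e=0$. The surface may be empty or
disconnected.

Suppose that $S\subset X$ is an invariant sphere on which the circle acts
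by rotation, with weights $(m,a)$ and $(-m,b)$ at the poles, where $m>0$
and the first weight is tangent to $S$. Trivialize the normal bundle
equivariantly over the two hemispheres. Equivariance forces the clutching
function on the equator to be a constant multiple of $z^{(b-a)/m}$. Hence
$m,a,b$ determine a neighborhood of $S$ equivariantly, and
\begin{equation}\label{eq:square}
S\cdot S=(a-b)/m .
\end{equation}

If $\omega$ is a closed invariant 2--form, then $\iota_T\omega$ is closed
by Cartan's formula. The next two lemmas treat the case in which it is
exact and interpret its integrals along paths.

\begin{lemma}\label{lem:stokes}
Let $\omega$ be a closed invariant 2--form on $X$. If $\iota_T\omega=df$
for a function $f$ that vanishes on $\Sigma$, then
\[
\int_X\omega^2=\sum_{p\in P}\frac{f(p)^2}{e(p)} .
\]
In particular, taking $\omega=0$ and $f=1$,
\begin{equation}\label{eq:sum}
\sum_{p\in P}\frac1{e(p)}=0\qquad\text{if }\Sigma=\emptyset .
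\end{equation}
\end{lemma}

\begin{proof}
Let $N_\epsilon$, for $0<\epsilon\leq1$, be the disk bundle of radius
$\epsilon$ in an invariant tubular neighborhood of $F$. Choose an invariant
1--form $\theta$ on $X\setminus F$ with $\theta(T)=1$. Using an invariant
partition of unity, we arrange that on $N_1\setminus F$ it is pulled back
radially from $\partial N_1$, and that on the unit sphere about each
$p\in P$ it equals
\[
\frac{r_1^2}{a}\,d\phi_1+\frac{r_2^2}{b}\,d\phi_2,
\qquad\text{where } z=r_1e^{2\pi i\phi_1},\ w=r_2e^{2\pi i\phi_2}.
\]
On this sphere $\int\theta\wedge d\theta=1/ab=1/e(p)$.

The function $f$ is invariant, since $df(T)=\omega(T,T)=0$. Cartan's
formula gives $\iota_Td(f\theta)=-df$, so $T$ annihilates
$\omega+d(f\theta)$. It therefore annihilates the square of this form,
which has top degree and so must be zero on $X\setminus F$. Expanding the
square and applying Stokes' theorem, we obtain
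\[
\int_{X\setminus N_\epsilon}\omega^2
=\int_{\partial N_\epsilon}
\bigl(2f\,\theta\wedge\omega+f^2\,\theta\wedge d\theta\bigr).
\]
Identify $\partial N_\epsilon$ with $\partial N_1$ by scaling, and let
$\epsilon\to0$. The form $\theta$ does not change. Over $\Sigma$, the form
$\omega$ stays bounded and $f\to0$. Over $p\in P$, we have $\omega\to0$ and
$f\to f(p)$. The right side thus tends to $\sum f(p)^2/e(p)$.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $\gamma$ be a path between distinct fixed points $x$ and $y$ with
$|e(x)|,|e(y)|\leq1$. Then there is an embedded sphere $S\subset X$ such
that
\[
S\cdot S=e(x)+e(y)\qquad\text{and}\qquad
\int_S\omega=\int_\gamma\iota_T\omega
\]
for every closed invariant 2--form $\omega$.
\end{lemma}

\begin{proof}
Since $\iota_T\omega$ is closed, we may deform $\gamma$ with its endpoints
fixed. Choose coordinates at $x$ and at $y$ with first weight $1$, and make
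$\gamma$ run along the positive real $z$--axis near each end. Let $X^\circ$
be the open set on which the action is free. Its complement is a finite
union of fixed sets of nontrivial subgroups. These are submanifolds of
codimension at least two, because the action preserves orientation. By
general position we may assume that the interior of $\gamma$ lies in
$X^\circ$. Since $X^\circ/S^1$ is a 3--manifold, we may also assume that
the interior projects to an embedded arc there.

The union $S$ of the orbits through $\gamma$ is then an embedded annulus
closed off by a disk in the complex $z$--axis at each end. So $S$ is a
smooth sphere, and \eqref{eq:square} with $m=1$ gives
$S\cdot S=e(x)+e(y)$. Orient $S$ by the parametrization
$(s,u)\mapsto e^{2\pi is}\cdot\gamma(u)$, $0\le s,u\le1$. Invariance of
$\omega$ gives $\int_S\omega=\int_0^1\omega(T,\gamma'(u))\,du$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
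Suppose that $e(p)>0$ for some $p\in P$, and write the weights at $p$ as
$a\geq b>0$. Blow up $p$ in the coordinates $(z,w)$. The action extends,
and in the charts $(w/z,z)$ and $(z/w,w)$ its weights are
\begin{equation}\label{eq:blowup}
(b-a,\,a)\qquad\text{and}\qquad(a-b,\,b).
\end{equation}
If $a=b$, the exceptional sphere is fixed. Otherwise it carries two fixed
points, one with $e<0$ and one with $e=(a-b)b<e(p)$. In both cases the sum
of the positive values of $e$ on $P$ decreases. Blowing up does not change
$b_+$ and leaves $F$ nonempty. After finitely many blowups we may therefore
assume that $e<0$ on all of $P$.

Since $F\neq\emptyset$, equation \eqref{eq:sum} shows that
$\Sigma\neq\emptyset$. Pick $x\in\Sigma$. Represent a class of positive
square by a closed 2--form and average it over the circle. This gives a
closed invariant form $\omega$ with $\int_X\omega^2>0$.

Suppose that $\int_\gamma\iota_T\omega=0$ for every path $\gamma$ from $x$
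to another point of $\Sigma$. Any loop at $x$ is a difference of two such
paths, so $\iota_T\omega=df$ for a function $f$ with $f(x)=0$, and $f$
vanishes on all of $\Sigma$. Lemma~\ref{lem:stokes} then gives
\[
\int_X\omega^2=\sum_{p\in P}\frac{f(p)^2}{e(p)}\leq0,
\]
a contradiction. Hence $\int_\gamma\iota_T\omega\neq0$ for one of these
paths. Lemma~\ref{lem:arc} turns that path into an embedded sphere of
square zero on which $\omega$ has nonzero integral.
\end{proof}

The proof of Theorem~\ref{thm:vanish} is now complete. To find a sphere in
$X$ itself we lower the weights instead of blowing up. Put
$c(X)=\sum_{p\in P}|e(p)|$.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
We use induction on $c(X)$. If some weight has absolute value at least $2$,
Lemma~\ref{lem:reduce} below either supplies the sphere or reduces the
problem to a manifold $X'$ with the same $b_+$ and smaller $c$. An
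essential sphere in $X'$ can be kept away from the point blown up, so it
persists in $X$. We may thus assume that $|e|\leq1$ on $F$.

If $e\leq0$ on $F$, the proof of Theorem~\ref{thm:blowup} makes no blowups,
and we are done. Otherwise choose $x$ with $e(x)=1$, and choose $\omega$ as
before. By \eqref{eq:sum}, $x$ is not the only fixed point. If
$\iota_T\omega$ had integral zero along every path from $x$ to another
fixed point, it would have a primitive vanishing on $F$, and
Lemma~\ref{lem:stokes} would give $\int_X\omega^2=0$. So the integral is
nonzero along some path from $x$ to a fixed point $y\neq x$. By
Lemma~\ref{lem:arc} there is an essential sphere of square $1+e(y)\geq0$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Suppose that some weight has absolute value at least $2$. Then either $X$
contains an embedded sphere of square $1$, or $X$ is diffeomorphic, as an
oriented manifold, to $X'$ or $X'\#\CPbar$, where $X'$ has an effective
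circle action with a fixed point and $c(X')<c(X)$.
\end{lemma}

\begin{proof}
Let $m\geq2$ be the largest absolute value of a weight, and let $p$ have
weights $(m,a)$. Let $S$ be the component through $p$ of the fixed set of
$\BZ_m\subset S^1$. Near $p$ it is the $z$--axis, so $S$ is a closed
invariant surface.

We check that $S$ is a sphere. The isotropy group $H\supset\BZ_m$ of a
point $y\in S\setminus F$ is finite cyclic. It acts faithfully on $T_yX$,
preserving the orientation and the nonzero vector $T(y)$. Thus it acts by
rotations, and all its nontrivial elements fix the same plane, which must
be $T_yS$. It follows that $H$ fixes $S$ pointwise, and looking near $p$ we
see that $H=\BZ_m$. So $S^1/\BZ_m$ acts freely on $S\setminus F$, and
$S/S^1$ is a compact connected 1--manifold whose boundary points are the
fixed points. It is therefore an interval, and $S$ is a sphere on which the
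circle acts by rotation.

Let $(-m,b)$ be the weights at the other pole. Since $a$ and $b$ are prime
to $m$, the choice of $m$ gives $0<|a|,|b|<m$. By \eqref{eq:square},
$S\cdot S$ is $1$, $-1$ or $0$. In the first case we are done.

If $S\cdot S=-1$, then $m=b-a$. By \eqref{eq:blowup}, a neighborhood of $S$
is equivariantly the blowup of a ball with weights $(a,b)$. Blow down $S$
to obtain $X'$. The terms $m|a|+m|b|$ of $c$ are replaced by the smaller
term $|ab|$.

If $S\cdot S=0$, then $a=b$. Let $R(t)\in SO(3)$ be rotation by $t\in S^1$
about the polar axis, and define actions on $S^2\times D^2$ by
\[
\rho_n(t)(u,w)=\bigl(R(t)^nu,\;t^aw\bigr).
\]
A neighborhood of $S$ is $S^2\times D^2$ with the action $\rho_m$.
Conjugating $w$ if necessary, we may take $a>0$. Since
$\pi_1SO(3)=\BZ_2$, there is a smooth map $g\colon D^2\to SO(3)$ with
$g(w)=R(w/|w|)^2$ for $|w|\geq\frac12$. The diffeomorphism
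$\Phi(u,w)=(g(w)u,w)$ satisfies
\[
\Phi\circ\rho_{m-2a}(t)\circ\Phi^{-1}=\rho_m(t)
\qquad\text{where } |w|\geq\tfrac12 .
\]
We may therefore replace $\rho_m$ by $\Phi\rho_{m-2a}\Phi^{-1}$ on this
neighborhood. The result is a new effective action on the same manifold,
which still fixes the poles of $S$. The contribution $2ma$ to $c$ becomes
$2|m-2a|a$, and this is smaller because $0<a<m$.
\end{proof}

\end{document}
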